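\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\baire}{\mathcal{N}}
\newcommand{\ram}{[\N]^{\N}}
\newcommand{\s}[1]{\mathcal{#1}}
\newcommand{\csp}{\mathrm{CSP}}
\newcommand{\sot}{\mathbf{\Sigma}^1_2}

\title{A direct proof that intractable Borel CSPs are $\sot$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thornton showed that the Borel CSP of a finite structure $\s D$ with no Siggers polymorphism is $\sot$-complete. We give a proof that uses no theorem of universal algebra. We glue copies of $\s D^4$ along a subgraph of the shift graph, following the Siggers identity. The resulting instance has a Borel solution exactly when the subgraph has a finite Borel coloring. Completeness then follows from a theorem of Todor\v{c}evi\'c and Vidny\'anszky, of which we also give a short classical proof.
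\end{abstract}

\section{Introduction}

Fix a finite relational structure $\s D$. A structure $\s X$ of the same signature is an \textbf{instance} of $\s D$, and a homomorphism $\s X\to\s D$ is a \textbf{solution}. Graph coloring, Boolean satisfiability, and linear equations over a finite field all fit this pattern. This paper is about how hard it is to recognize the Borel instances that can be solved in a Borel way.

\begin{dfn}
We write $\csp(\s D)$ for the finite instances of $\s D$ that have a solution, and $\csp_B(\s D)$ for the codes of Borel instances that have a Borel solution.
\end{dfn}

For finite instances, the difficulty is governed by one identity.

\begin{dfn}
Give $D^n$ the product structure $\s D^n$, in which a relation holds when it holds in each coordinate. Homomorphisms $\s D^n\to\s D$, such as the projections, are called \textbf{polymorphisms}. A polymorphism $f:\s D^4\to\s D$ is \textbf{Siggers} if
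\[f(r,a,r,e)=f(a,r,e,a)\qquad\text{for all }r,a,e\in D.\]
A structure with no Siggers polymorphism is \textbf{intractable}.
\end{dfn}

Bulatov \cite{Bulatov} and Zhuk \cite{Zhuk} proved that $\csp(\s D)$ is in P whenever $\s D$ has a Siggers polymorphism. In the Borel setting, Todor\v{c}evi\'c and Vidny\'anszky \cite{TV} proved that finite Borel colorability of subgraphs of the shift graph is $\sot$-complete, and hence that $\csp_B(K_3)$ is. Thornton \cite{Thornton} extended this from $K_3$ to every intractable structure.

Thornton's proof passes to the core of $\s D$ and adds constants. It applies theorems of Taylor \cite{Taylor}, Siggers \cite{Siggers}, and Kearnes--Markovi\'c--McKenzie \cite{KMM} to find a projection algebra in the variety generated by the polymorphisms. A lemma of Bulatov and Jeavons \cite{BJ} and the Galois correspondence for pp definitions then give an interpretation of 3SAT. Because Borel structures need not have Borel quotients, equality has to be eliminated from these constructions before they are turned into Borel reductions. We know of no other proof. The later extension to all structures without bounded width \cite{GV} relies on Thornton's reductions.

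\subsection{Results}

We replace all of these steps with one construction.

\begin{thm}[Thornton; see Theorem \ref{thm:main}]\label{thm:intro}
For every intractable $\s D$, the set $\csp_B(\s D)$ is $\sot$-complete. Locally finite instances suffice for hardness.
\end{thm}

The idea is to put a copy of $\s D^4$ over each vertex $v$ of a subgraph of the shift graph, and to identify $(r,a,r,e)$ over $v$ with $(a,r,e,a)$ over the shift of $v$. A solution then labels the vertices with polymorphisms. If two neighbors got the same label, that label would be Siggers, so the labels form a finite coloring. Conversely, a finite coloring lets us solve the instance with projections.

Gluing the constant tuples would collapse whole orbits of the shift, and we would meet the problem with quotients again. But every function satisfies the Siggers identity on constant tuples, so we can leave them unglued. All the remaining chains of identifications stop within two steps.

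We prove Theorem \ref{thm:intro} from textbook descriptive set theory alone. The machinery of \cite{Thornton} has further consequences that we do not reprove, such as Borel reductions from arbitrary CSPs to intractable ones that preserve bounded degree.

\subsection{Acknowledgements}

Several ideas here are borrowed. Using powers of $\s D$ as gadgets is standard for finite CSPs. The closest precedent is due to Barto, Bul\'in, Krokhin, and Opr\v{s}al \cite[Section 6]{BBKO}, who use polymorphisms as colors to reduce approximate graph coloring to templates with no $6$-ary Siggers polymorphism. The passage from colorings to marker sets goes back to Kechris, Solecki, and Todor\v{c}evi\'c \cite{KST}. Greb\'ik and Higgins \cite{GH} use sparse marker sets to build homomorphisms into finite digraphs, and Lemma \ref{lem:markers} is an explicit variant for one digraph. What we add is the observation that the $4$-ary identity, with constant tuples omitted, can be glued along the shift in a Borel way.

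The appendix keeps the strategy of \cite{TV}, which combines non-dominating sets, the Galvin--Prikry theorem, and diagonalization (see also \cite{FSV} and \cite[Section 2]{He}). Lemma \ref{lem:nondom} is a form of a lemma of Di Prisco and Todor\v{c}evi\'c (see \cite[Lemma 4.5]{TV}). In place of the hyperarithmetic theory and constructibility used in \cite{TV}, we use the classical comparison of trees by monotone maps and the trick behind Kleene's recursion theorem.

\subsection{Outline of paper}

Section \ref{section:shift} states the Todor\v{c}evi\'c--Vidny\'anszky theorem and proves a lemma about colorings. Section \ref{section:gluing} gives the construction, and Section \ref{section:intractable} deduces Theorem \ref{thm:intro}. Appendix \ref{appendix} proves the Todor\v{c}evi\'c--Vidny\'anszky theorem. A reader willing to quote that theorem, as \cite{Thornton} does, can skip it.

\subsection{Notation and conventions}

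The structure $\s D$ has a finite nonempty domain $D$ and finitely many relations, each of positive arity. An instance is \textbf{locally finite} if each point occurs in only finitely many tuples of its relations. We write $\baire=\N^\N$, and subscripts on a subset of a product denote sections. Completeness is with respect to Borel reductions.

We use a standard coding of the Borel subsets of a Polish space $X$ (see \cite[3H]{Moschovakis} or \cite[Fact 2.1]{TV}). It has the following properties.
\begin{enumerate}
\item[(C1)] The codes form a coanalytic subset of $\baire$. For codes $x$, the relation ``$v$ lies in the set coded by $x$'' agrees with an analytic relation and with a coanalytic relation.
\item[(C2)] If $A\subseteq\baire\times X$ is Borel, then some Borel map sends each $p\in\baire$ to a code for $A_p$.
\end{enumerate}
A code for an instance consists of codes for its domain and relations.

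\section{Background on the shift}\label{section:shift}

Let $\ram\subseteq\baire$ be the space of strictly increasing sequences, and let $S$ be the shift, $(Sz)(k)=z(k+1)$. We work in $Y=\baire\times\ram$, where we set $S(x,z)=(x,Sz)$. The map $S$ is continuous and finite-to-one.

\begin{dfn}
A Borel set $Z\subseteq Y$ is \textbf{invariant} if $S(Z)\subseteq Z$. For such a set $Z$:
\begin{enumerate}
\item A \textbf{coloring} is a Borel map $c$ from $Z$ to a finite set with $c(v)\neq c(Sv)$ for all $v\in Z$.
\item A \textbf{marker set} is a Borel set $M\subseteq Y$ such that, for all $v\in Z$, the points $v$ and $Sv$ are not both in $M$, and $S^nv\in M$ for some $n\geq0$.
\end{enumerate}
\end{dfn}

\begin{thm}[Todor\v{c}evi\'c--Vidny\'anszky]\label{thm:TV}
For each $\sot$ set $P\subseteq\baire$ there is a Borel set $B\subseteq\baire\times Y$ with invariant sections such that $p\in P$ if and only if $B_p$ has a coloring.
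\end{thm}

Appendix \ref{appendix} proves exactly this statement. The original \cite[Theorem 1.3]{TV} concerns closed sets $C\subseteq\ram$ that need not be invariant. It gives the version above on replacing $C$ with a copy of $\bigcap_n S^{-n}(C)$, since the discarded points can be colored by the parity of their exit time from $C$.

The next lemma will tell us which projection to use over each point.

\begin{lem}\label{lem:markers}
For invariant $Z$, the following are equivalent:
\begin{enumerate}
\item $Z$ has a coloring.
\item $Z$ has a marker set.
\item There is a Borel map $i:Z\to\{1,2,3,4\}$ such that, for all $v\in Z$, letter number $i(v)$ of the word $rare$ equals letter number $i(Sv)$ of the word $area$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)\Rightarrow(2)$. If $c$ is a coloring by integers, then $\limsup_n c(S^nv)$ is constant along each forward orbit and is attained on it. So $\{v\in Z: c(v)=\limsup_n c(S^nv)\}$ is a marker set.

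$(2)\Rightarrow(3)$. Let $M$ be a marker set, and let $\epsilon(v)\in\{0,1\}$ be the parity of the least $n\geq0$ with $S^nv\in M$. We can have $\epsilon(v)=\epsilon(Sv)$ only if $v\in M$, and in that case $\epsilon(v)=0$ and $Sv\notin M$. So neither $11$ nor $000$ occurs along a forward orbit. This leaves four possibilities for the pattern $\epsilon(v)\epsilon(Sv)\epsilon(S^2v)$, and we define $i(v)$ by the first two rows of this table:
\[
\begin{array}{l|cccc}
\text{pattern at }v & 101 & 010 & 001 & 100\\
i(v) & 1 & 2 & 3 & 4\\ \hline
\text{pattern at }Sv & 010 & 101\text{ or }100 & 010 & 001\\
i(Sv) & 2 & 1\text{ or }4 & 2 & 3\\ \hline
\text{common letter} & r & a & r & e
\end{array}
\]
The pattern at $Sv$ begins with the last two digits of the pattern at $v$, which gives the other rows.

$(3)\Rightarrow(1)$. The two words differ in every position, so $i$ is a coloring.
\end{proof}

\section{The gluing construction}\label{section:gluing}

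Define a partial map $\sigma$ on $Y\times D^4$ by
\[\sigma\big(v,(r,a,r,e)\big)=\big(Sv,(a,r,e,a)\big)\qquad\text{if $r,a,e$ are not all equal.}\]
So $\sigma(v,t)$ is defined just when $t$ is nonconstant and $t_1=t_3$.

\begin{lem}\label{lem:stops}
The map $\sigma$ cannot be applied three times in a row.
\end{lem}
\begin{proof}
A second application requires $e=a$, and hence $r\neq a$. The tuples are then
\[(r,a,r,a)\mapsto(a,r,a,a)\mapsto(r,a,a,r),\]
and the last one has different first and third entries.
\end{proof}

Let $q(v,t)$ be the result of applying $\sigma$ to $(v,t)$ for as long as possible. Then $q\circ\sigma=q$ wherever $\sigma$ is defined. Also $q(v,t)=(S^kv,t')$, where $k\leq2$ and $t'$ depend only on $t$. In particular, $q$ is continuous and finite-to-one.

\begin{dfn}
For invariant $Z$, let $\s X_Z$ be the instance with domain $Z\times D^4$ in which each $m$-ary relation $R$ of $\s D$ is interpreted as
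\[\Big\{\big(q(v,t^1),\dots,q(v,t^m)\big): v\in Z,\ (t^1,\dots,t^m)\in R^{\s D^4}\Big\}.\]
\end{dfn}

\begin{thm}\label{thm:gluing}
Suppose $\s D$ is intractable and $Z$ is invariant. Then $\s X_Z$ has a Borel solution if and only if $Z$ has a coloring.
\end{thm}
\begin{proof}
For $h:Z\times D^4\to D$ and $v\in Z$, write $h_v(t)=h(q(v,t))$. By definition, $h$ is a solution if and only if every $h_v$ is a polymorphism.

Suppose $h$ is a Borel solution. Since $q\circ\sigma=q$,
\[h_v(r,a,r,e)=h_{Sv}(a,r,e,a)\qquad\text{if $r,a,e$ are not all equal.}\]
If $h_v=h_{Sv}$, then $h_v$ would be Siggers, because the identity is trivial when $r=a=e$. So $v\mapsto h_v$ is a coloring of $Z$ by the finitely many maps $D^4\to D$.

Conversely, suppose $Z$ has a coloring. Take $i$ as in Lemma \ref{lem:markers}(3), and define the Borel map $h(v,t)=t_{i(v)}$. By the choice of $i$, applying $\sigma$ does not change the value of $h$, so $h\circ q=h$. Thus $h_v$ is the projection onto coordinate $i(v)$, which is a polymorphism.
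\end{proof}

\section{Intractable CSPs}\label{section:intractable}

It remains to check definability.

\begin{thm}\label{thm:main}
For every intractable $\s D$, the set $\csp_B(\s D)$ is $\sot$-complete. Locally finite instances suffice for hardness.
\end{thm}
\begin{proof}
A Borel solution is specified by codes for its $|D|$ fibers. By (C1), the statement that given reals code an instance and a solution to it is coanalytic. So $\csp_B(\s D)$ is $\sot$.

Let $P\subseteq\baire$ be $\sot$, and take $B$ from Theorem \ref{thm:TV}. By Theorem \ref{thm:gluing}, $p\in P$ if and only if $\s X_{B_p}$ has a Borel solution. These instances live on $Y\times D^4$, which is homeomorphic to $\baire$, and they are locally finite because $q$ is finite-to-one.

For each relation $R$, the set $\{(p,\bar x):\bar x\in R^{\s X_{B_p}}\}$ is the union of the images of $B$ under the finitely many maps
\[(p,v)\mapsto\big(p,q(v,t^1),\dots,q(v,t^m)\big),\qquad (t^1,\dots,t^m)\in R^{\s D^4}.\]
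These maps are continuous and finite-to-one, so the images are Borel by the Lusin--Novikov theorem \cite[18.10]{Kechris}. By (C2), some Borel map sends $p$ to a code for $\s X_{B_p}$. This map reduces $P$ to $\csp_B(\s D)$.
\end{proof}

The other two forms of the theorem in \cite{Thornton} follow at once. A Siggers operation is a Taylor operation, since $rare$ and $area$ differ in every position. So the theorem covers every structure with no Taylor polymorphism. And the Bulatov--Zhuk theorem gives the following.

\begin{cor}[P$\neq$NP]
Every finite structure with an NP-complete CSP has a $\sot$-complete Borel CSP.
\end{cor}

\begin{thebibliography}{99}

\bibitem{BBKO} L. Barto, J. Bul\'in, A. Krokhin, and J. Opr\v{s}al. Algebraic approach to promise constraint satisfaction. \emph{J. ACM}, 68(4), 2021. arXiv:1811.00970.

\bibitem{Bulatov} A. Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{FOCS 2017}, pages 319--330.

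\bibitem{BJ} A. Bulatov and P. Jeavons. Algebraic structures in combinatorial problems. Technical report, 2001.

\bibitem{FSV} J. Frisch, F. Shinko, and Z. Vidny\'anszky. Hyper-hyperfiniteness and complexity. arXiv:2409.16445.

\bibitem{GH} J. Greb\'ik and C. Higgins. Complexity of finite Borel asymptotic dimension. arXiv:2411.08797.

\bibitem{GV} J. Greb\'ik and Z. Vidny\'anszky. Complexity of linear equations and infinite gadgets. arXiv:2501.06114.

\bibitem{He} J. He. A four-color counterexample to Hedetniemi's conjecture for Borel graphs. arXiv:2612.03444.

\bibitem{KMM} K. Kearnes, P. Markovi\'c, and R. McKenzie. Optimal strong Mal'cev conditions for omitting type 1 in locally finite varieties. \emph{Algebra Universalis}, 72, 2014.

\bibitem{Kechris} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{KST} A. S. Kechris, S. Solecki, and S. Todor\v{c}evi\'c. Borel chromatic numbers. \emph{Adv. Math.}, 141:1--44, 1999.

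\bibitem{Moschovakis} Y. N. Moschovakis. \emph{Descriptive Set Theory}. Second edition, American Mathematical Society, 2009.

\bibitem{Siggers} M. Siggers. A strong Mal'cev condition for locally finite varieties omitting the unary type. \emph{Algebra Universalis}, 64:15--20, 2010.

\bibitem{Taylor} W. Taylor. Varieties obeying homotopy laws. \emph{Canad. J. Math.}, 29:498--527, 1977.

\bibitem{Thornton} R. Thornton. An algebraic approach to Borel CSPs. arXiv:2203.16712.

\bibitem{TV} S. Todor\v{c}evi\'c and Z. Vidny\'anszky. A complexity problem for Borel graphs. \emph{Invent. Math.}, 226:225--249, 2021.

\bibitem{Zhuk} D. Zhuk. A proof of CSP dichotomy conjecture. In \emph{FOCS 2017}, pages 331--342.

\end{thebibliography}

\appendix
\section{Complexity of coloring the shift}\label{appendix}

Here we prove Theorem \ref{thm:TV}. Besides the coding and Lemma \ref{lem:markers}, we use three classical facts. All trees are subtrees of $\N^{<\N}$.
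\begin{enumerate}
\item[(F1)] A Borel map $c$ from $\ram$ to a finite set is constant on the infinite subsequences of some $z$. In particular, $c(z)=c(Sz)$. This is the Galvin--Prikry theorem \cite[19.11]{Kechris}.
\item[(F2)] For each coanalytic $A\subseteq\baire^k$ there is a continuous family of trees $T_a$ such that $a\in A$ if and only if $T_a$ is well-founded \cite[32.B]{Kechris}.
\item[(F3)] Some closed $F\subseteq\baire\times\baire^4$ has every closed subset of $\baire^4$ as a section \cite[22.3]{Kechris}.
\end{enumerate}

We need two lemmas. For $y,z\in\baire$, write $y\leq z$ if $y(k)\leq z(k)$ for all $k$.

\begin{lem}\label{lem:nondom}
There is a Borel set $M\subseteq\baire\times\ram$ such that, for all $y$ and $z$:
\begin{enumerate}
\item $z$ and $Sz$ are not both in $M_y$.
\item If $y\not\leq Sz$, then $S^nz\in M_y$ for some $n\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
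Let $d_y(m)$ be the least $k$ with $k+y(k)>m$. The function $d_y$ is nondecreasing and unbounded. Put
\[M_y=\{z: d_y(z(0))=d_y(z(1))<d_y(z(2))\}.\]
Then (1) is clear. For (2), suppose no $S^nz$ is in $M_y$. The sequence $d_y(z(n))$ cannot repeat a value, since the last two occurrences of that value would put some $S^nz$ in $M_y$. So the sequence is strictly increasing. Hence $d_y(z(k+1))>k$ for all $k$, which gives $y(k)\leq z(k+1)$. That is, $y\leq Sz$.
\end{proof}

For trees $U$ and $V$, say that $\phi:\N^{<\N}\to\N^{<\N}$ is \textbf{monotone from $U$ to $V$} if $\phi(U)\subseteq V$ and $\phi(s)\subsetneq\phi(s')$ whenever $s\subsetneq s'$ are in $U$. If such a map exists and $V$ is well-founded, then so is $U$.

\begin{lem}\label{lem:trees}
Let $U$ be a well-founded tree, and let $(V_x)_{x\in\baire}$ be a Borel family of ill-founded trees. Then there is a Borel map $x\mapsto\phi_x$ with $\phi_x$ monotone from $U$ to $V_x$.
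\end{lem}
\begin{proof}
For $\alpha<\omega_1$, let $V_x^\alpha$ be the set of $t\in V_x$ that have a proper extension in $V_x^\beta$ for each $\beta<\alpha$. By induction on $\alpha$, the sets $\{x:t\in V_x^\alpha\}$ are Borel, and $V_x^\alpha$ contains every node on an infinite branch of $V_x$. In particular, $\emptyset\in V_x^\alpha$.

Let $\rho:U\to\omega_1$ be the rank function of $U$. We choose $\phi_x(s)\in V_x^{\rho(s)}$ by recursion on the length of $s\in U$, starting with $\phi_x(\emptyset)=\emptyset$. If $s'\in U$ is a child of $s$, then $\rho(s')<\rho(s)$, so $\phi_x(s)$ has a proper extension in $V_x^{\rho(s')}$. Let $\phi_x(s')$ be the first one in a fixed enumeration of $\N^{<\N}$. For $s\notin U$, put $\phi_x(s)=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TV}]
By (F2), there is a continuous family of trees $U_{p,w}$ such that $p\in P$ if and only if $U_{p,w}$ is well-founded for some $w\in\baire$. Take $F$ from (F3), and define
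\begin{align*}
C&=\{(u,p,x,y)\in\baire^4:(u,u,p,x,y)\in F\},\\
B_{u,p}&=\{(x,z)\in Y: y\not\leq S^nz\text{ for all }n\in\N\text{ and all }y\in C_{u,p,x}\}.
\end{align*}
Clearly $S(B_{u,p})\subseteq B_{u,p}$. For fixed $n$, the condition ``$y\leq S^nz$ for some $y\in C_{u,p,x}$'' is closed in $(u,p,x,z)$. Indeed, along a convergent sequence of such points the witnesses $y$ are bounded in each coordinate, so a subsequence of them converges, and its limit is again a witness. Thus $B$ is Borel.

We now choose $u$. By (C1), the statement ``$x$ codes a marker set for $B_{u,p}$'' is coanalytic in $(u,p,x)$. By (F2), there is a continuous family of trees $V_{u,p,x}$ that are well-founded exactly when this statement holds. Using a homeomorphism, view each $y\in\baire$ as a pair $(w,\phi)$ with $w\in\baire$ and $\phi:\N^{<\N}\to\N^{<\N}$. The set
\[G=\{(u,p,x,(w,\phi)):\phi\text{ is monotone from }U_{p,w}\text{ to }V_{u,p,x}\}\]
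is closed, so $G=F_u$ for some $u$. For this $u$ we have $C_u=G_u$. Fix it and drop it from the notation. We have arranged that
\begin{enumerate}
\item[(a)] $V_{p,x}$ is well-founded if and only if $x$ codes a marker set for $B_p$, and
\item[(b)] $C_{p,x}=\{(w,\phi):\phi\text{ is monotone from }U_{p,w}\text{ to }V_{p,x}\}$.
\end{enumerate}

Suppose $B_p$ has a coloring. By Lemma \ref{lem:markers} it has a marker set, say with code $x$, and $V_{p,x}$ is well-founded by (a). If $C_{p,x}$ were empty, then $B_p$ would contain $\{x\}\times\ram$, and the coloring would contradict (F1). So by (b) there is a monotone map from some $U_{p,w}$ to $V_{p,x}$. Then $U_{p,w}$ is well-founded, and $p\in P$.

Conversely, let $p\in P$, and fix $w$ with $U_{p,w}$ well-founded. Suppose that $B_p$ has no marker set. By (a), every $V_{p,x}$ is ill-founded. So Lemma \ref{lem:trees} and (b) give a Borel map $x\mapsto y_x=(w,\phi_x)\in C_{p,x}$. Every $(x,z)\in B_p$ satisfies $y_x\not\leq Sz$. By Lemma \ref{lem:nondom}, $\{(x,z):z\in M_{y_x}\}$ is a marker set for $B_p$, a contradiction. Hence $B_p$ has a marker set, and by Lemma \ref{lem:markers} it has a coloring.
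\end{proof}

\end{document}
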